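\documentclass[11pt, reqno]{amsart}
\usepackage[hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ph}{\varphi}
\newcommand{\plec}{\mathrm{plec}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GSpin}{GSpin}
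\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator*{\Rlim}{Rlim}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\title{A plectic refinement of the modularity of special cycles on orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compact orthogonal Shimura varieties that are indefinite at $e$ real places and definite at one or more. We lift the cohomology classes of their special cycles to a $p$-adic plectic cohomology group, and prove that Kudla's generating series remains modular there, in every genus and without assuming any conjecture. This refines the theorem of Rosu and Yott. For quaternionic Shimura varieties it gives a Gross--Kohnen--Zagier theorem for $e$-fold $p$-adic integrals at CM points.
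\end{abstract}

\maketitle

\section{\bf Introduction}

Kudla and Millson showed in \cite{KM} that the cohomology classes of special cycles are Fourier coefficients of modular forms. For Heegner divisors on a modular curve, cohomology only records degrees. The theorem of Gross, Kohnen and Zagier \cite{GKZ} is the finer statement about their images in the Jacobian. Borcherds \cite{Bo} and Yuan, Zhang and Zhang \cite{YZZ} extended it to orthogonal Shimura varieties with one indefinite place.

With $e>1$ indefinite places, modularity in cohomology is the main theorem of Rosu and Yott \cite{RY}. Kudla \cite{Ku} and Maeda \cite{Mae} deduced modularity in the Chow group from the Beilinson--Bloch conjecture. These results do not give an analogue of the theorem of Gross, Kohnen and Zagier. For CM points on a quaternionic Shimura variety of dimension $e>1$, the cusp forms contribute to $H^e$, whereas the Abel--Jacobi map sees $H^{2e-1}$. The Beilinson--Bloch conjecture therefore predicts that the cuspidal components of these points vanish in the Chow group.

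Nekov\'a\v{r} and Scholl \cite{NS} proposed that special cycles have finer, \emph{plectic} classes, which reflect the product structure of the symmetric domain. In this paper we construct a $p$-adic version of these classes and prove that their generating series is modular.

\bigskip
Here is the setting. Let $F$ be a totally real field with embeddings $\sigma_1,\dots,\sigma_d$. Let $(V,q)$ be a quadratic space over $F$ of signature $(n,2)$ at $\sigma_1,\dots,\sigma_e$ and positive definite at the other places, where $n\geq1$ and $1\leq e<d$. Fix a genus $r\geq 1$ and an $O_F$-lattice $L\subset V$ with $q(L)\subset O_F$. Fix a prime $p$ such that
\begin{equation}\label{hyp}
p \text{ splits completely in } F,\qquad L_p \text{ is self-dual},\qquad p>e\cdot\max(n,4er+1).
\end{equation}
We also fix an isomorphism $\C\simeq\overline{\Q}_p$. It matches the $\sigma_i$ with the primes $\p_i$ above $p$.

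Let $M$ be the Shimura variety of $V$, of dimension $en$, with hyperspecial level at $p$ and sufficiently small level away from $p$. We use its Hodge type form, recalled in Section \ref{shimura}. It differs from the one in \cite{RY} only in the centre of the group, and the two towers have the same connected components. Let $\cS$ be its smooth projective model over $\Z_p$.

The cotangent bundle of $\cS$ splits as $\Omega_1\oplus\dots\oplus\Omega_e$. This gives $e$ partial Hodge filtrations $F_i$ on $H^*_{\dR}:=H^*_{\dR}(\cS_{\Q_p})$. The special fibre carries $e$ partial Frobenius maps $\ph_i$. Syntomic cohomology is built from the pair $(F^r,\ph-p^r)$. We use the $e$ pairs $(F_i^r,\ph_i-p^r)$ simultaneously and obtain a finite-dimensional $\Q_p$-vector space $H^{2er}_{\plec}(\cS)$, with Hecke-equivariant maps
\begin{equation}\label{seq}
H^{2er-e}_{\dR}\Big/\sum_{i=1}^e F_i^r\ \xrightarrow{\ \partial\ }\ H^{2er}_{\plec}(\cS)\ \xrightarrow{\ \cl\ }\ H^{2er}_{\dR}.
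\end{equation}
For $T\in\Sym_r(F)$ and $\mu\in(L^\vee/L)^r$, let $\cZ(T,\mu)\to\cS$ be the special cycle. It has a natural class $[\cZ(T,\mu)]\in H^{2er}_{\plec}(\cS)$, defined in Section \ref{classes} as a product of $er$ localized Chern classes. Put $q^T=\exp(2\pi\sqrt{-1}\sum_j\tr\sigma_j(T)\tau_j)$ for $\tau\in\mathcal{H}_r^d$, and
\[
Z(\tau)=\sum_{\mu\in(L^\vee/L)^r}\ \sum_{T\geq0}\ [\cZ(T,\mu)]\,q^T\,\mathfrak{e}_\mu .
\]
Our main theorem is the following.

\begin{thm}\label{main}
Assume \eqref{hyp}.
\begin{enumerate}[(i)]
\item The class $\cl[\cZ(T,\mu)]$ is the cohomology class of Kudla's special cycle.
\item The series $Z(\tau)$ is a Hilbert--Siegel modular form of genus $r$ and parallel weight $1+\frac n2$, for the Weil representation $\rho_L$, with values in $H^{2er}_{\plec}(\cS)$.
\end{enumerate}
\end{thm}

Modularity means that for every $\Q$-linear map $l:H^{2er}_{\plec}(\cS)\to\C$, the series $l(Z(\tau))$ converges absolutely to a holomorphic modular form of this weight and type. For singular $T$ we follow the sign convention of \cite{Ku}.

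Applying $\cl$ gives back the theorem of Rosu and Yott for $e<d$. The new information lies in the kernel of $\cl$. Let $\pi$ be a system of Hecke eigenvalues away from $p$, and write a subscript $\pi$ for generalized eigenspaces over $\overline{\Q}_p$. Call $\pi$ \emph{non-Tate} if no $\ph_i$ has the eigenvalue $p^r$ on $H^*_{\dR,\pi}$. Then $\partial$ is an isomorphism on $\pi$-parts, and we define the \emph{plectic Abel--Jacobi invariant}
\[
\AJ_\pi\cZ(T,\mu)=\partial^{-1}[\cZ(T,\mu)]_\pi\ \in\ H^{2er-e}_{\dR,\pi}\Big/\sum_i F_i^r .
\]
By Theorem \ref{main} these invariants are the coefficients of a modular form. For $n=2r-1$ they lie in a quotient of the middle cohomology of $M$.

When $n=r=1$ the target is $H^e(M,\cO)_\pi$, and the statement can be made explicit. Choose $\varpi_i\in F$ of valuation $1$ at $\p_i$ and $0$ at the other primes above $p$. Put $a_I=\prod_{i\in I}\varpi_i$ for $I\subset\{1,\dots,e\}$. Let $\det V$ be the product of the coefficients of a diagonalization of $q$.

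\begin{thm}\label{gkz}
Let $n=r=1$ and assume \eqref{hyp}. Let $\pi$ be non-Tate, and let $\omega$ be a holomorphic $e$-form on $M$ in the Serre dual of $H^e(M,\cO)_\pi$. For a compact open set $\mu\subset V(\A_f^p)$ stable under the level group, put $c(m,\mu)=\langle\AJ_\pi\cZ(m,\mu),\omega\rangle$. Then $\sum_m c(m,\mu)q^m$ is a Hilbert modular form of parallel weight $3/2$.

Suppose that $m$ is totally positive and a unit at $p$, and that $\p_1,\dots,\p_e$ split in $F(\sqrt{-m\det V})$. Then
\[
\sum_{I}(-p)^{e-|I|}\,c(a_I^2m,a_I\mu)=\pm\sum_{y\in\cZ(m,\mu)(\overline{\F}_p)}\ \sum_{\zeta_1^p=\dots=\zeta_e^p=1}\ \int_1^{\zeta_1}\!\!\cdots\int_1^{\zeta_e}\omega .
\]
The integrals are taken termwise in the Serre--Tate coordinates at $y$, and the sign depends only on $e$.
\end{thm}

For $n=r=1$ the non-Tate condition is harmless. By the partial Eichler--Shimura relations \cite[Appendix]{Ne}, it holds for every $\pi$ coming from an infinite-dimensional automorphic representation. For $e=1$ the integrals are $p$-adic logarithms of Heegner divisors, and we recover the situation of \cite{GKZ}.

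Related invariants of CM points, at primes of $p$-adic uniformization, were introduced by Fornea, Guitart and Masdeu \cite{FGM} in connection with elliptic curves of higher rank. Loeffler and Zerbes \cite{LZ} study the interplay of $F_i$ and $\ph_i$ on the cohomology of Hilbert modular varieties. Theorem \ref{main} may also be viewed as a $p$-adic counterpart of the modularity of theta series with several legs, formulated over function fields by Feng, Yun and Zhang \cite{FYZ}.

We do not prove modularity in the Chow group for $e>1$, and it does not follow from Theorem \ref{main}. We do not treat $e=d$. We also leave open the question of when the form in Theorem \ref{gkz} is nonzero, which for $e=1$ is answered by the Gross--Zagier formula.

\bigskip
The proof has three steps. First, we make $\ph_i$ act on complexes, not only on cohomology groups, in a way that respects $F_j$ for $j\neq i$. We do this with a variant of the crystalline site. Second, on the formal completion of $\cS$ along a special cycle, the cycle is an intersection of divisors, each of which depends on only one of the $e$ directions. Their syntomic Chern classes can be multiplied. Third, we show by Hodge theory and an estimate on the slopes of $\ph_i$ that $\cl$ is injective when $n>4er$. For such $n$, Theorem \ref{main} follows from \cite{RY}. We pass to smaller $n$ by the embedding trick of \cite{YZZ}, which is also used in \cite{Ku} and \cite{Mae}.

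\section{\bf Background}

\subsection{The Shimura variety}\label{shimura}
Let $E$ be the compositum of $F$ with an imaginary quadratic subfield of $\C$ in which $p$ splits. Each $\sigma_i$ extends to $E$ by the identity on that subfield, and gives a prime $\fq_i$ above $\p_i$.

Let $C(V)$ be the Clifford algebra and $H=C(V)\otimes_FE$. Let $G$ be the subgroup of $\mathrm{Res}_{F/\Q}(\GSpin(V)\cdot E^\times)$ on which the similitude factor is rational. It acts on $H$ on the left. We put a complex structure on $H_{\mathbb{R}}$ using an oriented negative plane at each of $\sigma_1,\dots,\sigma_e$, and using $\sqrt{-1}\in E_{\sigma_i}$ for $i>e$. This is the usual construction, due to Shimura and Deligne, of a datum of Hodge type with derived group $\mathrm{Res}_{F/\Q}\mathrm{Spin}(V)$. We have $G_{\Q_p}=\Gm\times\prod_{i\leq d}\GSpin(V_{\p_i})$.

The variety $M$ is the Shimura variety of this datum, of level $K_pK^p$. Here $K_p$ is the hyperspecial subgroup defined by $L_p$, and $K^p$ is small and acts trivially on $L^\vee/L$. By \cite{Ki1}, $M$ has a smooth canonical model $\cS$ over $\Z_p$. It is projective because $V$ is anisotropic \cite{Ma2}. A subscript $0$ will denote reduction modulo $p$.

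The scheme $\cS$ carries an abelian scheme $A$ with an action of $O_E$, a prime-to-$p$ polarization and a level structure. Put $\cG_i=A[\fq_i^\infty]$. Then $A[p^\infty]=\prod_i\cG_i\times\cG_i^\vee$, and $\cG_i$ is \'etale or multiplicative for $i>e$. From now on, $i$ and $j$ lie in $\{1,\dots,e\}$. We use the following consequences of Kisin's construction; they are written out for $F=\Q$ in \cite[\S\S3--5]{Ma1}.

\begin{enumerate}[(a)]
\item The endomorphisms of the Dieudonn\'e crystal of $\cG_i$ contain a self-dual quadratic crystal $\cV_i$, the realization of $V_{\p_i}$. Its Hodge filtration is $\cL_i\subset\cL_i^\perp\subset\cV_i$, where $\cL_i$ is an isotropic line. The Hodge filtration of $\cG_i$ is the kernel of $\cL_i$.
\item The Kodaira--Spencer map identifies the tangent bundle with $\bigoplus_i\Hom(\cL_i,\cL_i^\perp/\cL_i)$. This gives the splitting $\Omega^1=\bigoplus_i\Omega_i$.
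\item The complete local ring at an $\overline{\F}_p$-point is a completed tensor product of power series rings $R_i$ in $n$ variables over $W(\overline{\F}_p)$, and $\cG_i$ is pulled back from $R_i$.
\end{enumerate}

Let $B\to B/J$ be a nilpotent PD thickening with $p$ nilpotent in $B$. Applying (b) to the successive quotients $J^{[k]}/J^{[k+1]}$ gives the following statement.

\begin{enumerate}[(d)]
\item[(d)] Lifts of $u\in\cS(B/J)$ to $B$ correspond bijectively to $e$-tuples of isotropic lines in $\cV_i(B)$ lifting the $u^*\cL_i$. By Grothendieck--Messing theory, the $i$-th line determines the lift of $\cG_i$.
\end{enumerate}

\subsection{Partial Frobenius maps}
Maps of this kind are constructed in \cite[Appendix]{Ne} and \cite{Le}. We give the argument in the form that we need. Write $\Fr$ for the absolute Frobenius.

\begin{lem}\label{frob}
There are commuting finite homeomorphisms $\ph_i:\cS_0\to\cS_0$, compatible with the action of $G(\A_f^p)$, and $E$-linear quasi-isogenies $A\dashrightarrow\ph_i^*A$ that respect polarizations and level structures. They induce identifications
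\[
\ph_i^*(\cG_i,\cV_i,\cL_i)=\Fr^*(\cG_i,\cV_i,\cL_i),\qquad \ph_i^*(\cG_j,\cV_j,\cL_j)=(\cG_j,\cV_j,\cL_j)\quad(j\neq i).
\]
\end{lem}

\begin{pf}
Let $A\dashrightarrow A_i$ be the $p$-power quasi-isogeny that is the relative Frobenius on $\cG_i$, the inverse of its dual on $\cG_i^\vee$, and the identity on the other factors. With the transported polarization and level structure, $A_i$ defines a map from $\cS_0$ to the Siegel moduli space.

At an $\overline{\F}_p$-point, write the Frobenius of the Dieudonn\'e module as $b\sigma$. Let $b_i$ have the same $\p_i$-component as $b$ and trivial other components. The module of $A_i$ is the translate of that of $A$ by $b_i$. The element $b_i^{-1}b\sigma(b_i)$ is obtained from $b$ by applying $\sigma$ to one component, so it lies in the same $G(W(\overline{\F}_p))$-double coset as $b$.

By \cite[Proposition 1.4.4]{Ki2}, every translate with this property comes from a point of $\cS_0$ with the same crystalline tensors. By \cite{Xu}, $\cS$ is a closed subscheme of the Siegel space of suitable level. As $\cS_0$ is reduced, we obtain $\ph_i$. The equalities of subcrystals hold because they hold at closed points. The operations on lattices commute and are invertible. Hence the $\ph_i$ commute and are bijective on points, and being proper they are finite homeomorphisms.
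\end{pf}

\subsection{Hodge theory}
For $a,c\in\Z_{\geq0}^e$ put $\Omega^a=\bigotimes_i\bigwedge^{a_i}\Omega_i$ and $F^c\Omega=\bigoplus_{a\geq c}\Omega^a$. This is a subcomplex of the de Rham complex, since the splitting (b) comes from the product structure of the symmetric domain. We write $F_i^k\Omega$ for the subcomplex where $a_i\geq k$.

Harmonic forms on $M$ decompose by their type $(a_i,b_i)$ in each factor. Those of holomorphic type $a$ compute $H^*(M,\Omega^a)$, and they are closed. Hence $H^m(F^c\Omega)_\Q$ injects into $H^m_{\dR}$, with image $\bigcap_iF_i^{c_i}H^m_{\dR}$. Let $H^w$ be the span of the harmonic forms with $a+b=w$.

\begin{lem}\label{hodge}
The decomposition $H^m_{\dR}=\bigoplus_{|w|=m}H^w$ is defined over $\Q_p$ and is stable under every $\ph_i$. If $m<n/2$, then only types with $a=b$ occur, so that
\[
H^m_{\dR}=\bigoplus_{2|a|=m}H^{2a},\qquad F_i^kH^m_{\dR}=\bigoplus_{a_i\geq k}H^{2a}.
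\]
\end{lem}

\begin{pf}
The class $\ell_i=c_1(\cL_i)$ is a nonzero multiple of the K\"ahler form of the $i$-th factor, which is parallel. So $\ell_i$ belongs to an $\mathfrak{sl}_2$-triple acting on harmonic forms, for which $H^w$ has weight $w_i-n$. The filtration by the spaces $\bigoplus_{w_i\geq k}H^w$ is thus the weight filtration of the nilpotent operator $\ell_i$, and it is defined over $\Q_p$.

Through crystalline cohomology, $\ph_j$ acts on $H^*_{\dR}$ as a graded ring automorphism. By Lemma \ref{frob} it multiplies $\ell_i$ by $1$ or $p$, so it preserves this filtration. These $e$ filtrations and the total degree determine each $H^w$.

The last assertion follows from Matsushima's formula and \cite{VZ}, as in \cite{Ku}. Namely, a unitary representation of $\mathrm{SO}_0(n,2)$ has no $(\mathfrak g,K)$-cohomology of type $(a,b)$ with $a\neq b$ and $a+b<n/2$.
\end{pf}

\section{\bf Construction of plectic cohomology and cycle classes}

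All complexes and limits in this section are taken in the derived $\infty$-category.

\subsection{Plectic spaces}
Let $\cT$ be the category of tuples $\mathbb B=(B,J,J_1,\dots,J_e)$ of the following kind. The ring $B$ is a $\Z_p$-algebra. The ideal $J$ contains $p$ and has divided powers, compatible with those of $(p)$, such that $J^{[k]}=0$ for some $k$. Each $J_i\subset J$ is a sub-PD-ideal. For $I\subset\{1,\dots,e\}$, let $\cT_I$ be the full subcategory on which $J_i=J$ for $i\notin I$.

\begin{defn}
A \emph{plectic space} is a functor $X$ from $\cT$ to sets or groupoids, together with commuting endomorphisms $\ph_i$, where $\ph_i$ is defined on the subcategory $J_i=J$.
\end{defn}

We need two basic examples.

\begin{enumerate}[(1)]
\item Let $\cS(\mathbb B)$ be the set of $u\in\cS(B/J)$ together with isotropic lines in $\cV_i(B/J_i)$ lifting the $u^*\cL_i$. When $J_i=J$, let $\ph_i$ replace $u$ by $\ph_i(u)$ and keep the lines of index $j\neq i$. This makes sense by Lemma \ref{frob}.
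\item For smooth stacks $Y_1,\dots,Y_e$ over $\Z_p$, put $(Y_1\boxtimes\dots\boxtimes Y_e)(\mathbb B)=\prod_iY_i(B/J_i)$. Here $\ph_i$ is the Frobenius of the $i$-th factor.
\end{enumerate}

For $c\in\Z_{\geq0}^I$, extended by zero outside $I$, define
\[
C_I^c(X)=\Rlim_{\mathbb B\in\cT_I,\ \xi\in X(\mathbb B)}\ \prod_{i\in I}J_i^{[c_i]} .
\]
The product is a product of ideals, and the empty product is $B$. We omit $c$ when $c_i=r$ for all $i\in I$. There are evident maps $C_I\to C_{I'}$ for $I'\subset I$. The operators $\ph_i$ with $i\notin I$ act on $C_I$ and commute with these maps.

A \emph{closed subset} of $X$ assigns to each $(\mathbb B,\xi)$ a closed subset of $\Spec B$, compatibly with base change and with the $\ph_i$. Replacing each ideal by its local cohomology complex gives complexes with supports, which carry the same structure.

\begin{lem}\label{poincare}
We have $C_I^c(\cS)\simeq\Rlim_sR\Gamma(\cS,F^c\Omega/p^s)$, compatibly with the maps $C_I\to C_{I'}$. The same holds with supports in a closed subset of $\cS_0$.
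\end{lem}

\begin{pf}
We follow the method of \cite{BdJ}. By Zariski descent, it is enough to treat an affine open $W\subset\cS$ on which all our bundles are free.

Let $P^\nu$ be the PD envelope of the diagonal of $W_0$ in $W^{\nu+1}$, completed for the PD filtration. Over $P^\nu$ the crystal structure identifies the $\nu+1$ pullbacks of $\cV_i$. For $1\leq\alpha\leq\nu$, let $t_{i,\alpha}$ be the $n$ coordinates of $\mathrm{pr}_\alpha^*\cL_i$ in an affine chart of the quadric centred at $\mathrm{pr}_0^*\cL_i$. By (b), $P^\nu$ is the completed PD polynomial ring over $P^0$ in the $t_{i,\alpha}$. For $i\in I$, let $J_i\subset P^\nu$ be the PD ideal generated by the $t_{i,\alpha}$.

Consider the points of $W$ over objects of $\cT_I$ with $J^{[k]}=0$. By (d) and the smoothness of the quadrics, each of them receives a map from $P^0/J^{[k]}$. The $(\nu+1)$-fold coproduct of this object is $P^\nu/J^{[k]}$. Passing to the limit over $k$, we see that $C_I^c(W)$ is computed by the cosimplicial module $\prod_iJ_i^{[c_i]}\subset P^\bullet$.

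Put $\Omega_i^{(\nu)}=\bigoplus_{\alpha}P^\nu\otimes\mathrm{pr}_\alpha^*\Omega_i$, and consider
\[
K^{\nu}=\bigoplus_a\ \prod_iJ_i^{[c_i-a_i]}\cdot\bigotimes_i\textstyle\bigwedge^{a_i}\Omega_i^{(\nu)} .
\]
Since $\cL_i$ is horizontal in the directions $j\neq i$, the forms $dt_{i,\alpha}$ and $\mathrm{pr}_0^*\Omega_i$ span $\Omega_i^{(\nu)}$ modulo $J_i$. Give $i$-weight one to $t_{i,\alpha}$, $dt_{i,\alpha}$ and $\mathrm{pr}_0^*\Omega_i$. Then $K^\nu$ is the subcomplex of the de Rham complex of $P^\nu$ where the $i$-weight is at least $c_i$ for every $i$.

The usual contraction of the de Rham complex of $P^\nu$ over $P^0$ preserves all weights. Filtering by the degree of forms from $P^0$, we find that the map from the $p$-completion of $F^c\Omega_W$ to $K^\nu$ is a quasi-isomorphism for each $\nu$.

On the other hand, $\Omega_i^{(\bullet)}$ is the tensor product of $P^\bullet$ with the contractible cosimplicial group $\nu\mapsto(\Z^n)^{\nu+1}$. So each summand of $K^\bullet$ with $a\neq0$ is contractible as a cosimplicial module. Comparing the two computations of the total complex proves the lemma. The statement with supports follows by applying this also to the open complement.
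\end{pf}

\subsection{Plectic cohomology}\label{coh}

\begin{defn}
For a plectic space $X$, the groups $H^*_{\plec}(X)$ are the cohomology groups of the total fibre of the cube
\begin{equation}\label{cube}
I\longmapsto (C_I(X)\otimes\Q)\big[(\ph_i-p^r)^{-1}:i\notin I\big].
\end{equation}
The groups with supports are defined in the same way.
\end{defn}

For $e=1$ this is a variant of Besser's finite polynomial cohomology \cite{Be}. It receives a map from the syntomic complex of \cite{FM}, which is the fibre of $1-\ph/p^r:C_{\{1\}}\to C_\emptyset$ after inverting $p$. The map is the identity on the first term and $(1-\ph/p^r)^{-1}$ on the second.

For $X=Y_1\boxtimes\dots\boxtimes Y_e$, multiplication maps the tensor product of the $e$ one-dimensional cubes of the $Y_i$ to the cube of $X$. Thus syntomic classes $\gamma_i\in H^{2r}_{\mathrm{syn}}(Y_i,r)$, with or without supports, have an external product
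\begin{equation}\label{ext}
\gamma_1\boxtimes\dots\boxtimes\gamma_e\in H^{2er}_{\plec}(Y_1\boxtimes\dots\boxtimes Y_e).
\end{equation}

For $X=\cS$, Lemma \ref{poincare} gives a spectral sequence of finite-dimensional spaces
\begin{equation}\label{ss}
E_1^{k,m}=\bigoplus_{|I|=e-k}\Big(\bigcap_{i\in I}F_i^rH^m_{\dR}\Big)\big[(\ph_i-p^r)^{-1}:i\notin I\big]\ \Longrightarrow\ H^{k+m}_{\plec}(\cS).
\end{equation}
Its edge map is the map $\cl$ of \eqref{seq}. Before localization, the total fibre of the cube is $R\Gamma(\cS,\Omega/\sum_iF_i^r\Omega)_\Q[-e]$, and this gives the map $\partial$. Localization does not change the $\pi$-part of the $E_1$-page when $\pi$ is non-Tate, so $\partial$ is then an isomorphism on $\pi$-parts.

The spectral sequence also shows that the plectic cohomology at level $K^p$ is the space of $K^p$-invariants in the plectic cohomology at any smaller normal level. We may therefore shrink $K^p$ freely.

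\subsection{Special cycles and partial divisors}
For an $\cS$-scheme $S$, an element of $\End(A_S)\otimes\Z_{(p)}$ is \emph{special} if, at every geometric point, its \'etale and crystalline realizations lie in the realizations of $V$; see \cite[\S5]{Ma1}. Special endomorphisms are fixed by the Rosati involution. Hence $q(x)=x\circ x\in F$ is totally positive for $x\neq0$.

Let $\mu\subset V(\A_f^p)^r$ be compact, open and $K^p$-stable, for example the closure of a coset in $(L^\vee/L)^r$. Then $\cZ(T,\mu)$ classifies $r$-tuples $(x_1,\dots,x_r)$ of special endomorphisms with moment matrix $T$ and prime-to-$p$ realization in $\mu$. It is finite and unramified over $\cS$. Conjugation by the quasi-isogenies of Lemma \ref{frob} lifts each $\ph_i$ to a homeomorphism of $\cZ(T,\mu)_0$.

Let $N$ be a large integer prime to $p$. Cut $\mu$ into cosets $\mu'=\prod_l\mu'_l$ of the closure of $NL^r$, and shrink $K^p$ so that it preserves them. Suppose that $x,x'$ are special endomorphisms at the same point, of norm $T_{ll}$ and in the coset $\mu'_l$. Then $q(x-x')\in N^2O_F$ has conjugates bounded independently of $N$, so $x=x'$. For the same reason, the off-diagonal entries of a moment matrix are determined by its diagonal and by $\mu'$. Thus each $\cZ(T_{ll},\mu'_l)$ is a closed subscheme of $\cS$, and $\cZ(T,\mu')$ is either empty or equal to $\bigcap_l\cZ(T_{ll},\mu'_l)$. We call such a pair $(T,\mu')$ \emph{small}.

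Let $(T,\mu)$ be small, put $\cZ=\cZ(T,\mu)$, and let $\fN$ be the formal completion of $\cS$ along $\cZ_0$. Let $x$ be one of the $r$ universal endomorphisms. Define $D_i(x)\subset\fN$ to be the locus to which the endomorphism $x$ of $\cG_i$ deforms. By the Serre--Tate theorem, the intersection of all the $D_i(x_l)$ is the completion of $\cZ$.

\begin{lem}\label{div}
If $x\neq0$, then $D_i(x)$ is an effective Cartier divisor, flat over $\Z_p$. Its conormal bundle is canonically isomorphic to $\cL_i$.
\end{lem}

\begin{pf}
This is Deligne's argument for K3 surfaces; compare \cite[\S5]{Ma1}. Let $\mathfrak a$ be the ideal of $D_i(x)$. For a generator $v$ of $\cL_i$ we have $xv+vx=\langle x,v\rangle$. So the obstruction to lifting $x$ modulo $\mathfrak a^2$ is $\langle x,v\rangle\in\mathfrak a/\mathfrak a^2$. By the definition of $\mathfrak a$, the resulting map $\cL_i\to\mathfrak a/\mathfrak a^2$ is surjective, and $\mathfrak a$ is locally principal.

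It remains to show that $x$ does not deform over all of $R_i/p$. If it did, it would give a nonzero horizontal Frobenius-invariant section of $\cV_i$ over $R_i$. Divide this section by a power of $p$ to get a section $x'$ that is nonzero modulo $p$. Frobenius invariance forces $x'\in\cL_i^\perp$ modulo $p$. Differentiating $\langle x',v\rangle=0$ and using (b) gives $x'\in\cL_i$ modulo $p$. Differentiating once more gives $x'=0$ modulo $p$, because $n\geq1$. This is a contradiction.
\end{pf}

\subsection{The plectic class}\label{classes}
Keep $(T,\mu)$ small. For an affine open $U\subset\cZ_0$, put $R_U=\Gamma(U,\cO_\fN)$. Define a functor $X_U$ on $\cT$ as in example (1), with $u$ now a ring homomorphism $R_U\to B/J$. We do not require $u$ to be continuous. The map $\ph_i$ sends $X_U$ to $X_{\ph_i(U)}$. We write $C_I(\fN)$ for the limit over $U$ of the complexes $C_I(X_U)$ with supports in $U$. We may also let $U$ run through any covering family that is stable under intersections and under the $\ph_i$.

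The ring $R_U/p$ is relatively perfect over $\cS_0$, so $R_U/p^s$ is formally \'etale over $\cS$. The proof of Lemma \ref{poincare} therefore applies to $X_U$. Local cohomology of a vector bundle is unchanged by completion along the support. Hence restriction identifies the cube of $\cS$ with supports in $\cZ_0$ with the cube of $\fN$.

Let $\Theta=[\A^1/\Gm]$ be the stack of line bundles with a section. Define $\delta_{i,l}\in\Theta(R_U)$ by
\[
\delta_{i,l}=(\cO(D_i(x_l)),1)\ \text{ if }x_l\neq0,\qquad \delta_{i,l}=(\cL_i^\vee,0)\ \text{ if }x_l=0 .
\]

\begin{lem}\label{map}
The $\delta_{i,l}$ define maps $\delta:X_U\to\Theta^r\boxtimes\dots\boxtimes\Theta^r$, compatible with restriction in $U$ and with the $\ph_j$. The inverse image of the origin is $U$.
\end{lem}

\begin{pf}
For $x_l=0$ we use the $i$-th line of the given point, and everything is clear. Let $x=x_l\neq0$. Given a point of $X_U(\mathbb B)$, choose by (d) a lift $R_U\to B/J_i$ that induces the given $i$-th line, and pull back $\delta_{i,l}$.

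Two such lifts come from a map out of the ring $P=R_U\otimes P^1/(J_i+J^{[k]})$, in the notation of Lemma \ref{poincare}. This ring is finite over $R_U$, hence complete. By (d), the two pullbacks of $\cG_i$ to its formal spectrum are isomorphic, compatibly with $x$. So the two pullbacks of $D_i(x)$ to $\Spec P$ are equal. They are effective Cartier divisors, because $D_i(x)$ is flat and $P$ is locally a sum of modules $R_U/p^s$. An isomorphism between effective Cartier divisors, viewed as objects of $\Theta$, is unique. Thus the two pullbacks are canonically isomorphic, and the same argument over $P^2$ gives the cocycle condition. This defines $\delta$.

Let $j\neq i$. By (d), we can lift $\ph_j$ to a continuous map $R_{\ph_j(U)}\to R_U$ that preserves the lines of index different from $j$. This lift preserves $(\cG_i,x)$, and so it preserves $D_i(x)$. Over $R_U/p$ we have $\ph_i^*(\cG_i,x)=\Fr^*(\cG_i,x)$, and so $\ph_i^*D_i(x)=\Fr^*D_i(x)$. These are the required compatibilities, and they are coherent by uniqueness. The last assertion is the Serre--Tate theorem.
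\end{pf}

The universal line bundle on $\Theta$ is trivialized away from the origin. It therefore has a syntomic first Chern class with supports in the origin \cite{Ka}, \cite{Gr}. Let $\gamma\in H^{2r}_{\mathrm{syn},\{0\}}(\Theta^r,r)$ be the product of $r$ copies of this class.

\begin{defn}
For a small pair, $[\cZ(T,\mu)]$ is the image in $H^{2er}_{\plec}(\cS)$ of the class $\delta^*(\gamma\boxtimes\dots\boxtimes\gamma)$, which has supports in $\cZ_0$. In general, $[\cZ(T,\mu)]$ is the sum of the classes of the small pieces of $(T,\mu)$.
\end{defn}

The construction is additive over open and closed pieces of $\cZ$, and it commutes with change of level. So the sum does not depend on $N$, and it descends to the original level. For $e=1$ it is the usual definition of a special cycle as a product of special divisors, as in \cite{HM}.

\begin{pf}[Proof of Theorem \ref{main}(i)]
We may assume that $(T,\mu)$ is small. The class $\cl[\cZ]$ is the product of the localized de Rham Chern classes of the $\delta_{i,l}$.

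Let $r=1$. If $x=0$, this product is $\prod_ic_1(\cL_i^\vee)$, which is Kudla's class. If $x\neq0$, let $f_i$ be a local equation of $D_i(x)$. By (c) and Lemma \ref{div}, the sequence $p,f_1,\dots,f_e$ is regular. So $\cZ$ is a flat local complete intersection of codimension $e$. By depth, $H^{2e}_\cZ(\Omega^{\geq e}/p^s)$ injects into the sections of $\mathcal H^e_\cZ(\Omega^e/p^s)$. Our class is the section given by the symbol $\frac{df_1}{f_1}\cdots\frac{df_e}{f_e}$. This symbol does not depend on the generators of the ideal, and it is the reduction of the algebraic fundamental class of $\cZ$. On the generic fibre, the latter is the cycle class.

For general $r$, the class of a nonempty $\cZ$ is the cup product of the classes of the $\cZ(T_{ll},\mu_l)$. Kudla's product formula \cite{Ku} expresses this product as the sum of his classes for all matrices with the same diagonal as $T$. Since the pair is small, only $T$ contributes.
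\end{pf}

\section{\bf Modularity of $Z(\tau)$}

\subsection{Large dimension}

\begin{lem}\label{slope}
Suppose that $p>en$ and $p>r+1$. If $2|a|<n/2$ and $a_i>r$, then $p^r$ is not an eigenvalue of $\ph_i$ on $H^{2a}$.
\end{lem}

\begin{pf}
Put $k=r+1$ and $m=2|a|$. Let $\Lambda=H^m_{\dR}(\cS/\Z_p)$, and let $\Lambda'\subset\Lambda$ be the image of $H^m(F_i^k\Omega)$.

We first show that $\ph_i\Lambda'\subset p^k\Lambda$. Let $u$ be a point of $\cS$ over an object $(B,J)$ of $\cT_\emptyset$. The Frobenius of $B/p$ factors through a map $B/J\to B/p$. Base change of $u^*\cL_i$ along this map is a canonical isotropic line in $(\ph_iu)^*\cV_i(B/p)$. So $\ph_i(u)$ lifts functorially to a point over the object of $\cT_{\{i\}}$ with $J_i=pB$. Since $k<p$, we have $(pB)^{[k]}\subset p^kB$. Hence the composite
\[
C^k_{\{i\}}(\cS)\longrightarrow C_\emptyset(\cS)\xrightarrow{\ \ph_i\ }C_\emptyset(\cS)
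\]
factors through $\Rlim p^kB$. The latter is computed locally by $p^kP^\bullet$, and $P^\bullet$ has no $p$-torsion. This proves the inclusion.

Next we show that $\Lambda'$ is saturated modulo torsion. As $p>\dim M$, the Hodge to de Rham spectral sequence of $\cS$ over $\Z/p^s$ degenerates for every $s$ \cite{FM}, \cite{Ka}. The lengths of the cohomology groups of $F_i^k\Omega/p^s$ and of $(\Omega/F_i^k\Omega)/p^s$ are bounded by the corresponding sums of lengths of Hodge groups. The two bounds add up to the length of the de Rham cohomology. Therefore $H^m(F_i^k\Omega/p^s)\to H^m(\Omega/p^s)$ is injective.

Now let $\alpha\in\Lambda$, and suppose that $p^s\alpha$ is the image of $\beta\in H^m(F_i^k\Omega)$. By the injectivity, $\beta$ vanishes in $H^m(F_i^k\Omega/p^s)$, so it is divisible by $p^s$. Thus $\alpha\in\Lambda'$ up to torsion.

By Lemma \ref{hodge}, the lattice $H^{2a}\cap(\Lambda/\mathrm{torsion})$ is stable under $\ph_i$ and lies in $\Lambda'\otimes\Q$. By the two steps above, $\ph_i$ maps this lattice into $p^k$ times itself. So every eigenvalue has valuation at least $r+1$.
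\end{pf}

\begin{prop}\label{inj}
If $n>4er$ and $p>en$, then $\cl:H^{2er}_{\plec}(\cS)\to H^{2er}_{\dR}$ is injective.
\end{prop}

\begin{pf}
It is enough to show that $E_2^{k,2er-k}=0$ in \eqref{ss} for $k>0$. For $m\leq2er$, Lemma \ref{hodge} splits the row $E_1^{\bullet,m}$ into the contributions of the spaces $H^{2a}$. Split each $H^{2a}$ further into pieces $Q$ on which every $\ph_i-p^r$ is either nilpotent or invertible. In the cube attached to $Q$, the edges in direction $i$ are described by the following table.
\[
\begin{array}{c|cc}
 & \ph_i-p^r\text{ nilpotent} & \ph_i-p^r\text{ invertible}\\ \hline
a_i\geq r & Q\to0 & Q\xrightarrow{\ =\ }Q\\
a_i<r & 0\to0 & 0\to Q
\end{array}
\]
So $Q$ contributes only if every direction is of the upper left or the lower right kind. It then contributes to the column $k=\#\{i:a_i<r\}$. In the upper left case, $a_i=r$ by Lemma \ref{slope}. The total degree of the contribution is therefore
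\[
\sum_{a_i=r}2r+\sum_{a_i<r}(2a_i+1)\leq 2er-k .
\]
This equals $2er$ only if $k=0$.
\end{pf}

\subsection{Pullback}
Let $L'=O_F^h$ with the quadratic form $y_1^2+\dots+y_h^2$, and put $\wt L=L\oplus L'$. This lattice is self-dual at $p$. We mark the objects attached to $\wt L$ with a tilde.

After shrinking the levels, we have a morphism $\iota:\cS\to\wt\cS$. Since $C(\wt L)$ is free over $C(L)$, the abelian scheme $\iota^*\wt A$ is a power of $A$, compatibly with the action of $O_E$. The lattice $L'$ acts on it by special endomorphisms. We have $\iota^*\wt\cV_i=\cV_i\oplus(L'_{\p_i}\otimes\cO)$ and $\iota^*\wt\cL_i=\cL_i$. The quasi-isogenies in Lemma \ref{frob} are given by the same recipe for $A$ and for $\wt A$. So $\iota$ commutes with the $\ph_i$ and is a morphism of plectic spaces.

\begin{lem}\label{pull}
We have $\iota^*\wt Z(\tau)=Z(\tau)\otimes\theta(\tau)$, where $\theta=\sum_\nu\theta_\nu\mathfrak e_\nu$ is the theta series of $L'$ of genus $r$.
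\end{lem}

\begin{pf}
Every special endomorphism of $\iota^*\wt A$ is uniquely of the form $x+y$, where $y\in L'\otimes\Z_{(p)}$ and $x$ is a special endomorphism of $A$. Indeed, $y$ is determined by the inner products with $L'$, and the remainder has realizations in $V$. Therefore
\[
\wt\cZ(T,(\mu,\nu))\times_{\wt\cS}\cS=\coprod_{y\in\nu+L'^r}\cZ(T-T(y),\mu),
\]
where $T(y)$ is the moment matrix of $y$.

Pass to small pairs, and consider the completion along the piece indexed by $y$. It is enough to show that $\wt\delta\circ\iota\simeq\delta$ there. If $x_l\neq0$, then $\wt D_i(x_l+y_l)$ pulls back to $D_i(x_l)$, because $y_l$ deforms everywhere on $\cS$. If $x_l=y_l=0$, both maps are given by $(\cL_i^\vee,0)$.

Suppose that $x_l=0$ and $y_l\neq0$. Then the completion maps into the divisor $\wt D_i(x_l+y_l)$. So $\wt\delta_{i,l}$ pulls back to the normal bundle of this divisor with the zero section, which is $(\cL_i^\vee,0)$ by Lemma \ref{div}. That isomorphism is the obstruction map for an endomorphism of $\wt\cG_i$, and it commutes with base change. It is therefore compatible with the identifications made in the proof of Lemma \ref{map}.
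\end{pf}

\begin{pf}[Proof of Theorem \ref{main}(ii)]
Take $h=\max(0,4er+1-n)$. By \eqref{hyp}, Proposition \ref{inj} applies to $\wt\cS$. By part (i), $\cl\wt Z(\tau)$ is the cohomological generating series. By \cite{KM} and \cite{RY}, applied on each connected component, this series is modular of weight $1+(n+h)/2$ and type $\rho_L\otimes\rho_{L'}$. Since $\cl$ is injective, the same is true of $\wt Z(\tau)$.

Fix a linear functional $l$, and write $l(Z)=\sum_\mu z_\mu\mathfrak e_\mu$ as a formal series. By Lemma \ref{pull}, the products $z_\mu\theta_\nu$ are the expansions of the components $g_{\mu,\nu}$ of a modular form of type $\rho_L\otimes\rho_{L'}$. In particular $g_{\mu,\nu}\theta_{\nu'}=g_{\mu,\nu'}\theta_\nu$.

The $\theta_\nu(\tau)$ are the monomials of degree $h$ in the second order theta constants of the principally polarized abelian variety $(F\otimes\C)^r/(O_F^r\tau+(\mathfrak d_F^{-1})^r)$. Twice a principal polarization has no base points, so the $\theta_\nu$ have no common zero. The quotients $g_{\mu,\nu}/\theta_\nu$ thus glue to holomorphic functions $f_\mu$ on $\mathcal H_r^d$, and $g=f\otimes\theta$. It follows that $f$ is modular of weight $1+n/2$ and type $\rho_L$.

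Since $d>1$, the Koecher principle shows that the expansion of $f$ involves only $T\geq0$. We have $f_\mu\theta_0=z_\mu\theta_0$ as formal series, and $\theta_0$ has constant term $1$. Hence $z_\mu=f_\mu$, which proves both convergence and modularity.
\end{pf}

\subsection{CM points}

\begin{pf}[Proof of Theorem \ref{gkz}]
The first assertion follows from Theorem \ref{main}, after shrinking $L$ away from $p$ so that $\mu$ is a union of cosets.

Let $m$ be as in the second assertion. Since $n=1$, each $\cG_i$ is, at a geometric point, a power of a one-dimensional $p$-divisible group of height $2$. If that group is supersingular, its special quasi-endomorphisms form the anisotropic ternary space of determinant $\det V$. This space represents no element of the square class of $m$, because $\p_i$ splits in $F(\sqrt{-m\det V})$. So every $\cG_i$ is ordinary at every point of $\cZ(a_I^2m,a_I\mu)_0$.

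In the ordinary case, the special endomorphisms of $\cG_i$ form a unimodular lattice of rank one. Hence $x\mapsto a_Ix$ identifies the $\overline{\F}_p$-points of $\cZ(m,\mu)$ with those of $\cZ(a_I^2m,a_I\mu)$. We may assume that these pairs are small, and then all $2^e$ cycles have the same completion $\fN$. In the Serre--Tate coordinate $z_i$, the divisor $D_i(a_Ix)$ has equation $z_i^p-1$ if $i\in I$, and $z_i-1$ otherwise.

The divisors $D_i'=\{z_i^p=1\}$ and $pD_i(x)$ agree modulo $p$. Let $\Theta'$ be the dilatation of $\Theta\times\Theta$ along the diagonal of its special fibre. This is a smooth stack, whose points over $p$-torsion-free $p$-complete rings are pairs $(D,D')$ with an identification modulo $p$. The pair $(pD_i(x),D_i')$ is canonically attached to $(\cG_i,x)$. So, as in Lemma \ref{map}, these pairs define a map from $\fN$ to $\Theta'\boxtimes\dots\boxtimes\Theta'$. By multilinearity of \eqref{ext},
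\[
\sum_I(-p)^{e-|I|}[\cZ(a_I^2m,a_I\mu)]
\]
is the pullback of the external product of $e$ copies of $c_1(D')-c_1(D)$.

The syntomic class of a unit $v\equiv1\bmod p$ is $(d\log v,(1-\ph/p)\log v)$, and it maps to $\pm\partial\log v$. Hence $c_1(D')-c_1(D)=\pm\partial\lambda$. Here $\lambda$ is the class in $H^1$ of $\cO$ with supports that is given locally by $\log(f'/f)$, for equations $f\equiv f'\bmod p$ of $D$ and $D'$. The displayed sum is therefore $\pm\partial$ of the class
\[
\sum_y\ \prod_{i=1}^e\log\frac{z_i^p-1}{(z_i-1)^p}\ \in\ H^e(\cS,\cO).
\]
Serre duality pairs this class with $\omega$ by taking residues at the points $y$. In one variable, for any power series $g$ in $z-1$ converging on the open unit disc, we have
\[
\mathrm{Res}\Big(\log\frac{z^p-1}{(z-1)^p}\;dg\Big)=-\sum_{\zeta^p=1}\big(g(\zeta)-g(1)\big).
\]
This follows by writing the logarithm as $\sum_\zeta\log\big(1-\frac{\zeta-1}{z-1}\big)$ and expanding. Applying it in each of the $e$ variables gives the formula.
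\end{pf}

\end{document}
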